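# Critical Phenomena with Long-Range Temporal Interaction for an Arbitrary Decay Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $O(n)$ Langevin equation with white noise and a memory decaying as $t^{-1-\theta}$, whose upper critical dimension is $d_c=6-2/\theta$. Its critical exponents below $d_c$ were known only for $n=1$ and with all loop integrals evaluated at $\theta=1$. We remove both restrictions and obtain the exponents to second order in $\epsilon=d_c-d$ for every $1/3<\theta<1$, in terms of four explicit convergent integrals. We then show, to all orders in $4-d$ and $1-\theta$, that the crossover to short-range behavior occurs at $\theta_{\rm x}=(2-\eta_{\rm SR})/z_{\rm SR}$ and is continuous. This answers a question left open by Zeng and Zhong. Above $d_c$ we find the Landau static exponents and $z=2/\theta$, rather than exponents that depend on $d$. Finally, for $n=1$ and any coupling, we prove that the relaxation time grows at least as the power $1/\theta$ of the susceptibility.

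## I. Introduction

Near a critical point a many-body system looks alike on widely different scales, and a few exponents summarize its singular behavior. In equilibrium they obey scaling laws such as

$$\gamma=\beta(\delta-1)=(2-\eta)\nu,\qquad \beta/\nu+\beta\delta/\nu=d .\tag{1}$$

The last is a hyperscaling law, valid below an upper critical dimension $d_c$. Renormalization-group (RG) theory explains these laws and yields the exponents as series in $d_c-d$ [1,2].

A spatial interaction decaying as $|{\bf x}|^{-d-\sigma}$ changes the universality class. Fisher, Ma and Nickel computed its exponents to second order for arbitrary $\sigma$ [3]. Sak found that they join the short-range (SR) exponents continuously at $\sigma=2-\eta_{\rm SR}$ [4]. Field theory supports this picture [5,6], although it has recently been disputed [7].

Much less is known about a temporal interaction decaying as $t^{-1-\theta}$. Zeng, Szeto and Zhong introduced such a model with white noise, so that the fluctuation-dissipation theorem fails, and found $d_c=6-2/\theta$ [8]. Zeng and Zhong then carried out an RG analysis for a scalar field, which to our knowledge is still the most complete [9]. They obtained each exponent to its leading nontrivial order in $\epsilon=d_c-d$, with the loop integrals taken to zeroth order in $1-\theta$. Since $d_c=3,2,1$ correspond to $\theta=2/3,1/2,2/5$, this approximation is uncontrolled in integer dimensions. Their exponents jump at the crossover to SR behavior, and they left open whether higher orders in $1-\theta$ remove the jump. For $d_c<d<4$ they proposed $\beta=d/8$ and a dynamic exponent $4-d/2$.

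Several related problems have been treated. A fractional version of model A was analyzed at one loop [10]. A memory accompanied by the matching colored noise leaves the statics unchanged [11]. For directed percolation with long waiting times, one-loop exponents are known for an arbitrary decay exponent [12]. Recently, Ding and Cai simulated a rotor chain with power-law memory [13].

Here we keep the full dependence on $\theta$, for a field with $n$ components. Our main result is Eq. (21), which determines $\eta$, $\nu$, $z$, $\beta$, $\gamma$ and $\delta$ to $O(\epsilon^2)$. We also show that the crossover is continuous to all orders, and we revise the exponents for $d\ge d_c$. These results are derived within renormalized perturbation theory. We supplement them with an exact inequality that does not rely on it.

Section II defines the model and identifies its divergences. Section III develops the RG theory for $d<d_c$, Sec. IV treats $d\ge d_c$, and Sec. V proves the inequality. Section VI is a summary. Two appendices evaluate the two-loop integrals.

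## II. Model and dimension analysis

### A. Model and its dynamics

We consider the stationary state of

$$\left(\lambda_1\partial_t+vD_t^\theta\right)\phi=-(\tau-\nabla^2)\phi-\frac{u}{3!}\phi^2\phi+h+\zeta ,\tag{2}$$

where $\zeta$ is a Gaussian white noise of strength $2\lambda_2$, $v>0$, and $D_t^\theta$ multiplies a Fourier mode by $(-i\omega)^\theta$. For $n=1$ this is the equation of Ref. [9], whose $v\Gamma(-\theta)$ is our $v$. We take $1/3<\theta<1$, so that $0<d_c<4$. The free response and correlation functions are

$$G=\frac1{\tau+k^2-i\lambda_1\omega+v(-i\omega)^\theta},\qquad C=2\lambda_2|G|^2 .\tag{3}$$

We define all exponents through observables of Eq. (2). The correlation length is $\xi\sim|\tau-\tau_c|^{-\nu}$, the static response is $\chi\sim\xi^{2-\eta}$, and the characteristic time grows as $\xi^z$. The exponents $\beta$ and $\delta$ describe $M=\langle\phi\rangle$.

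References [8,9] multiply $\phi$, $h$ and $t$ by powers of a constant $\mathfrak d_t$ and shift $\beta$, $\delta$ and $z$ according to its dimension. We make no such shift, because a constant factor changes amplitudes and not power laws. The exponents $\nu$, $\gamma$ and $\eta$ (called $\eta'$ in Ref. [9]) are the same in both treatments.

### B. Divergences and the memory term

Under $k\to bk$ and $\omega\to b^{2/\theta}\omega$, the coefficient $\lambda_1$ has the negative dimension $2-2/\theta$, and $u$ has dimension $\epsilon$. Put $|p|^2=k^2+|\omega|^\theta$. Since ${\rm Re}(-i\omega)^\theta=|\omega|^\theta\cos(\pi\theta/2)$, we have $|G|\le{\rm const}/|p|^2$, and ordinary power counting applies.

At $\epsilon=0$, a one-particle-irreducible vertex $\Gamma_{\tilde NN}$ with $\tilde N$ response legs and $N$ field legs has degree $6-3\tilde N-N$. Causality requires $\tilde N\ge1$. Hence only $\Gamma_{11}$, $\Gamma_{13}$ and $\Gamma_{20}$ diverge, with degrees $2$, $0$ and $0$.

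In an irreducible graph, every line that carries the external frequency also carries a loop frequency. Differentiating such a line gives

$$\partial_\omega G=i\left[\lambda_1+\theta v(-i\omega)^{\theta-1}\right]G^2 .\tag{4}$$

The singularity $|\omega|^{\theta-1}$ is integrable over the loop frequency, and the degree is lowered by $2/\theta>2$. Thus no divergence depends on frequency. Moreover, for $\tau>\tau_c$ every loop correction is continuously differentiable in $\omega$. To all orders, therefore,

$$\Gamma_{11}(k,\omega)=K_R(m^2+k^2)+v(-i\omega)^\theta-i\lambda_{1R}\,\omega+\cdots\tag{5}$$

with the *bare* $v$. Here $\xi=1/m$ and $\chi^{-1}=K_Rm^2$. This is the precise form of the nonrenormalization used in Refs. [9,12].

## III. RG analysis for $d<d_c$

We use the massive (Callan–Symanzik) scheme [1]. As Sak did in the spatial problem [4], we keep the local term beside the nonlocal one. A single set of equations then covers both a fixed $\theta$ and the limit $\theta\to1$.

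### A. RG equations

Let $\Gamma_{13}=u_R$ and $\Gamma_{20}=-2\lambda_{2R}$ at zero momenta and frequencies. Define a time scale $t_R$ by $\lambda_{1R}/t_R+v/t_R^\theta=\chi^{-1}$. With $\bar\theta=1-\theta$, the dimensionless couplings are

$$w=\frac{v\chi}{t_R^\theta},\qquad y=\bar\theta w,\qquad g=\mathcal N\,\frac{u_R\lambda_{2R}\,m^{d-6}}{K_R^3\,t_R},\tag{6}$$

where $\mathcal N$ is an arbitrary normalization. Let a dot denote $d/d\ln\xi$ as $\tau$ varies at fixed bare couplings. We introduce the running exponents $z=\dot t_R/t_R$ and

$$\eta=\frac{\dot K_R}{K_R},\quad \eta_1=\frac{\chi\dot\lambda_{1R}}{t_R},\quad \eta_2=\frac{\dot\lambda_{2R}}{\lambda_{2R}},\quad \eta_u=\frac{\dot u_R}{u_R},\quad \eta_\tau=\frac{d\ln(\partial_\tau\chi^{-1})}{d\ln\xi}.\tag{7}$$

By renormalizability they are functions of $g$ and $y$.

Differentiating $w$ and $1-w=\lambda_{1R}\chi/t_R$ gives $\dot w=(2-\eta-\theta z)w$ and $-\dot w=(2-\eta-z)(1-w)+\eta_1$. Adding the two yields

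$$z=\frac{2-\eta+\eta_1}{1-y}.\tag{8}$$

The RG equations are then

$$\dot g/g=P\equiv6-d-z-3\eta+\eta_2+\eta_u,\qquad \dot y/y=Q\equiv2-\eta-\theta z .\tag{9}$$

### B. Scaling laws

Consider a fixed point with $g^*\ne0$. From $\chi\sim\xi^{2-\eta}$ and $\partial_\tau\chi^{-1}\sim\xi^{\eta_\tau}$ we obtain $\nu$. The equation of state has the form $h=\chi^{-1}M\,\mathcal F(u_R\chi M^2;g,y)$, so $M^2$ scales as $1/(u_R\chi)$. Eliminating $\eta_u$ with $P=0$, we find

$$\frac1\nu=2-\eta+\eta_\tau,\qquad \frac\beta\nu=\frac{d+z-4+2\eta-\eta_2}2,\qquad \frac{\beta\delta}\nu=\frac{d+z-\eta_2}2 .\tag{10}$$

The relations for $\gamma$ in Eq. (1) hold, while hyperscaling becomes

$$\beta/\nu+\beta\delta/\nu=d+(z-2+\eta-\eta_2).\tag{11}$$

At the SR fixed point $y=0$. The fluctuation-dissipation theorem gives $\eta_1=\eta_2$, and the parenthesis vanishes by Eq. (8). At the long-range fixed point $P=Q=0$, that is,

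$$z=\frac{2-\eta}\theta,\qquad \epsilon+\eta_u+\eta_2-\left(3-\frac1\theta\right)\eta=0 .\tag{12}$$

Apart from the shift by $\mathfrak d_t$, the first relation is the scaling law found in Ref. [9].

### C. Long-range fixed point to two loops

At fixed $\theta<1$ we drop the irrelevant bare $\lambda_1$ and choose units with $v=\lambda_2=1$. Then $w=1-O(g^2)$. Tadpoles are absorbed by using $m^2$ in place of $\tau$ in Eq. (3).

Write $\int$ for $\int d^dk\,d\omega/(2\pi)^{d+1}$, $\bar G$ for the complex conjugate of $G$, and $[GC]$ and $[CC]$ for convolutions in $(k,\omega)$. We need $L=\int GC$, $S=\int G[CC]$, and

$$W_1=\int G^2[CC],\quad W_2=\int CG[GC],\quad W_3=\int C\bar G[GC],\quad W_4=\int|G|^2[CC].\tag{13}$$

Since $\partial_{m^2}G=-G^2$ and $\partial_{m^2}C=-C(G+\bar G)$, we have $-\partial_{m^2}\int C=2L$ and

$$W'\equiv-\partial_{m^2}S=W_1+2W_2+2W_3 .$$

To find $u_R$, take $n=1$ and put $\phi=M+\psi$. The average of Eq. (2) is

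$$h=\tau M+\tfrac16uM^3+\tfrac12uM\langle\psi^2\rangle+\tfrac16u\langle\psi^3\rangle .$$

The field $\psi$ has squared mass $m^2+\frac12uM^2(1-uL)+\cdots$ and feels the quadratic force $-\frac12uM\psi^2$. One iteration of this force gives $\langle\psi^3\rangle=-3uMS$. Two iterations add $(uM)^2(\frac12W_4+2W_2)$ to $\langle\psi^2\rangle$. The coefficient of $M^3/6$ is therefore $u-3u^2L+3u^3(L^2+W)$, where

$$W=\tfrac12(W_1+W_4)+3W_2+W_3 .$$

The vertex is symmetric in its four $O(n)$ indices, so each graph has the same $n$ dependence as its static counterpart. Including the two-loop self-energy and noise graphs, we obtain

$$\begin{aligned}
\chi^{-1}&=\tau+\frac{n+2}6\left(u\int C-u^2S\right),\\
u_R&=u-\frac{n+8}3u^2L+u^3\left(\frac{n^2+6n+20}9L^2+\frac{5n+22}9W\right),\\
K_R&=1+\frac{n+2}{12d}u^2\!\int\! d^dx\,dt\;x^2GC^2,\qquad
\lambda_{2R}=1+\frac{n+2}{36}u^2\!\int\! d^dx\,dt\;C^3 ,
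\end{aligned}\tag{14}$$

where the last line uses propagators in space and time.

Let $L=A/\epsilon$, with $A\propto m^{-\epsilon}$. Up to finite terms, four functions of $\theta$ are defined by

$$\begin{gathered}
\frac3d\!\int\! d^dx\,dt\;x^2GC^2=\frac{A^2}\epsilon B,\qquad \int\! d^dx\,dt\;C^3=\frac{A^2}\epsilon E,\\
W'-2L^2=\frac{A^2}\epsilon U,\qquad W-W'=\frac{A^2}\epsilon X .
\end{gathered}\tag{15}$$

The obstacle in Ref. [9] was the integration over frequency. We avoid it by integrating over space first, treating $(-i\omega)^\theta$ as a complex squared mass. Put $\mu=(-i\omega)^{\theta/2}$ and $\sigma={\rm sgn}(\omega)|\omega|^\theta\sin(\pi\theta/2)$. At $m=0$, the spatial transforms of $G$, $G^2$ and $C$ are

$$\mathcal G=\frac{(\mu/r)^{d/2-1}}{(2\pi)^{d/2}}{\rm K}_{d/2-1}(\mu r),\quad \mathcal H=\frac{(\mu/r)^{d/2-2}}{2(2\pi)^{d/2}}{\rm K}_{d/2-2}(\mu r),\quad \mathcal C=\frac{2\,{\rm Im}\,\mathcal G}\sigma ,\tag{16}$$

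where ${\rm K}$ is the modified Bessel function. For three frequencies with $\omega_1+\omega_2+\omega_3=0$, let

$$\begin{aligned}
F_B&=\frac3d\int d^dr\;r^2\,{\rm Re}\,\mathcal G_1\;\mathcal C_2\mathcal C_3,\qquad F_E=\int d^dr\;\mathcal C_1\mathcal C_2\mathcal C_3,\\
F_U&=\int d^dr\left[{\rm Re}\,\mathcal H_1\;\mathcal C_2\mathcal C_3+\frac{2\,{\rm Im}\,\mathcal H_1}{\sigma_1}\left(\mathcal C_2\,{\rm Re}\,\mathcal G_3+\mathcal C_3\,{\rm Re}\,\mathcal G_2\right)\right],\\
F_X&=\frac{\sigma_1+\sigma_2+\sigma_3}{4\sigma_1}\int d^dr\left(\mathcal C_1-2\,{\rm Re}\,\mathcal H_1\right)\mathcal C_2\mathcal C_3 .
\end{aligned}\tag{17}$$

Appendix A shows that, for $Y=B,E,U,X$,

$$Y(\theta)=\frac\theta8\int_0^1da\left[\frac1{f^2}\sum_{\rm cyc}F_Y-\frac{4\delta_{YU}}{a(1-a)}\right],\qquad f=\frac{\Gamma(1/\theta-1)\cot(\pi\theta/2)}{(4\pi)^{d/2}} .\tag{18}$$

Here $d=d_c$, the sum runs over the three cyclic permutations of $(\omega_1,\omega_2,\omega_3)=(a,1-a,-1)$, and the subtraction is present only for $U$. All four integrals converge.

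We now insert Eq. (15) into Eq. (14) and differentiate, using $\dot A=\epsilon A$. We choose $\mathcal N$ so that $g=2Au_R+O(u^3)$. The poles cancel, leaving

$$\begin{aligned}
\eta&=\frac{n+2}{72}Bg^2,&\qquad \eta_u&=-\frac{n+8}6g+\frac{5n+22}{18}(U+X)g^2,\\
\eta_2&=\frac{n+2}{72}Eg^2,& \eta_\tau&=-\frac{n+2}6g+\frac{n+2}{12}Ug^2 .
\end{aligned}\tag{19}$$

Equation (12) is solved by

$$g^*=\frac{6\epsilon}{n+8}+\frac{3\epsilon^2}{(n+8)^3}\left\{4(5n+22)(U+X)+(n+2)\left[E-\left(3-\frac1\theta\right)B\right]\right\}.\tag{20}$$

This fixed point is stable, since the eigenvalues of Eq. (9) are $-\epsilon$ and $2-2/\theta$ to leading order. Up to $O(\epsilon^3)$ corrections, the exponents are

$$\boxed{\begin{aligned}
\eta&=\frac{(n+2)B}{2(n+8)^2}\,\epsilon^2,\qquad \eta_2=\frac{(n+2)E}{2(n+8)^2}\,\epsilon^2,\qquad z=\frac{2-\eta}\theta,\\
\frac1\nu&=2-\frac{n+2}{n+8}\,\epsilon-\frac{(n+2)\Lambda}{2(n+8)^3}\,\epsilon^2,\\
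\Lambda&=2(7n+20)U+4(5n+22)X+(n+2)E+\left[\frac{n+2}\theta-2(n-1)\right]B .
\end{aligned}}\tag{21}$$

The exponents $\beta$, $\delta$ and $\gamma$ follow from Eq. (10). No expansion in $1-\theta$ has been made.

The case $\theta=1$ provides a check. There $G=-\partial_tC$ for $t>0$, which reduces $B$ and $U$ to static integrals with $B=U=1$. The sum $\sigma_1+\sigma_2+\sigma_3$ vanishes, so $X=0$, and $E=6\ln(4/3)$ is the model A integral [14]. With these values and $n=1$ we recover the anomalous dimensions of Ref. [9]. We also get $\Lambda=13n+44+(n+2)E$, where $13n+44$ is the Wilson–Fisher coefficient [1]. The extra term is explained in Sec. III D.

For $\theta=2/3$ the radial integrals are elementary. Appendix B gives $B\simeq1.065$, $E\simeq1.608$, $U\simeq1.155$ and $X\simeq0.037$. For the scalar model in $d=3$, where $\epsilon=3-2/\theta$, it follows that

$$\eta\simeq0.0197\,\epsilon^2,\qquad \eta_2\simeq0.0298\,\epsilon^2,\qquad 1/\nu\simeq2-\epsilon/3-0.156\,\epsilon^2 .\tag{22}$$

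The $\theta=1$ integrals would give $0.0185$, $0.0320$ and $0.131$ for the three $\epsilon^2$ coefficients. Thus even the leading anomalous dimensions are corrected in $1-\theta$, contrary to the expectation of Ref. [9].

### D. Stability and crossover to all orders

We now treat $\epsilon_0=4-d$ and $\bar\theta$ as independent small parameters, in the spirit of Ref. [5], and set $\mathcal N=1/8\pi^2$. The essential point is that the running exponents are regular in the variable $y$.

To see this, note that the dot equals $-(2-\eta)\chi^{-1}\partial/\partial\chi^{-1}$, which inserts a renormalized mass vertex. At $d=4$ and $\theta=1$, each quantity differentiated in Eq. (7) diverges logarithmically, so after the insertion its degree is $-2$. The running exponents are therefore built from graphs that converge by a power once their subdivergences are subtracted at zero momenta and frequencies. In particular, the self-energy pole that develops as $\theta\to1$ is absorbed in $\lambda_{1R}$.

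In units with $m=t_R=K_R=\lambda_{2R}=1$, these graphs contain $C=2|G|^2$ and

$$G^{-1}=1+k^2-i\omega\left[1+y\,\frac{(-i\omega)^{-\bar\theta}-1}{\bar\theta}\right].\tag{23}$$

Expanding in $y$ and $\bar\theta$ inserts factors $\omega G\ln^j(-i\omega)$, which vanish at small $\omega$ and grow at most logarithmically. Expanding in $\epsilon_0$ also produces only logarithms. Neither can spoil convergence by a power.

Hence all running exponents are power series in $g$, $y$, $\epsilon_0$ and $\bar\theta$ with finite coefficients. At $y=0$, Eq. (23) is the propagator of model A, so they reduce to the model A functions for every $\theta$.

To first order in the four small quantities,

$$P=\epsilon_0-2y-\frac{n+8}6g+\cdots,\qquad Q=2\bar\theta-2y+\cdots .\tag{24}$$

The Jacobian $\partial(P,Q)/\partial(g,y)$ equals $(n+8)/3$ at the origin. The equations $P=Q=0$ therefore have a unique solution $(g^*,y^*)$ in power series of $\epsilon_0$ and $\bar\theta$ without constant terms. This is the long-range fixed point.

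The SR fixed point $(g_{\rm SR},0)$ satisfies $P=0$ for every $\theta$. It has $Q=z_{\rm SR}(\theta_{\rm x}-\theta)$, where

$$\theta_{\rm x}=\frac{2-\eta_{\rm SR}}{z_{\rm SR}}=1-\frac{3(n+2)\ln(4/3)}{2(n+8)^2}\,\epsilon_0^2+\cdots .\tag{25}$$

At $\theta=\theta_{\rm x}$ it thus solves $P=Q=0$. By uniqueness, the two fixed points coincide there, and

$$y^*=(\theta_{\rm x}-\theta)\left[1+O(\epsilon_0,\bar\theta)\right].\tag{26}$$

At the long-range fixed point, the stability matrix of Eq. (9) has determinant $g^*y^*[(n+8)/3+\cdots]$. Its trace is negative when $g^*$ and $y^*$ are positive. For $d<d_c$ this fixed point is therefore stable precisely when $\theta<\theta_{\rm x}$. The SR fixed point has the eigenvalue $Q$ along $y$, so it is stable when $\theta>\theta_{\rm x}$.

Equations (8) and (10) give the exponents at both fixed points as the same functions of $(g,y)$. Consequently, **the crossover lies at $\theta_{\rm x}$, and all exponents are continuous there, to all orders.** In particular, the violation of hyperscaling in Eq. (11) vanishes continuously.

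The jumps in Ref. [9] can now be explained. After the displacement of $\mathfrak d_t$ adopted there, the formulas of that paper give, with $\ell=\ln(4/3)$,

$$\Delta\nu=\frac{\ell\epsilon^2}{108},\qquad \Delta\eta=\frac{\ell\epsilon^3}{243},\qquad \Delta z=(6\ell-1)\Delta\eta .$$

These result from identifying $\epsilon$ with $\epsilon_0$. At the crossover, however,

$$\epsilon=\epsilon_0-2(1/\theta_{\rm x}-1)=\epsilon_0-\ell\epsilon_0^2/9+\cdots .$$

Inserting this into the leading terms $\nu=1/2+\epsilon/12$, $\eta=\epsilon^2/54$ and $z=2+(6\ell-1)\eta$ cancels all three jumps exactly. For general $n$, the same substitution cancels the term $(n+2)E$ in $\Lambda$.

Exactly at $\theta_{\rm x}$ the memory is marginally irrelevant, with $\dot y=-[2+O(\epsilon_0)]y^2$. Hence $w\propto1/\ln\xi$, and Eq. (6) gives

$$t_R\propto(\chi\ln\xi)^{1/\theta_{\rm x}} .\tag{27}$$

This is the temporal counterpart of the logarithm at the spatial crossover [6].

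## IV. Theory for $d\ge d_c$

For $d>d_c$, weak couplings flow to $(g,w)=(0,1)$, with $g$ decaying as a power of $\xi$. The running exponents in Eq. (7) are then integrable over $\ln\xi$. Thus $K_R$, $\lambda_{2R}$, $u_R$ and $\partial_\tau\chi^{-1}$ tend to finite nonzero limits, and the equation of state tends to $h=\chi^{-1}M+u_RM^3/6$. Therefore

$$\beta=\nu=\tfrac12,\qquad \gamma=1,\qquad \delta=3,\qquad z=2/\theta .\tag{28}$$

These are the values called naïve in Refs. [8,9]. They do not change at $d=4$.

At $d=d_c$, Eq. (19) gives $g\simeq6/[(n+8)\ln\xi]$. Then $u_R\propto1/\ln\xi$ and $\partial_\tau\chi^{-1}\propto(\ln\xi)^{-(n+2)/(n+8)}$, so that

$$\chi\propto\frac{(\ln\xi)^{(n+2)/(n+8)}}{|\tau-\tau_c|},\qquad M\propto|\tau-\tau_c|^{1/2}(\ln\xi)^{3/(n+8)},\qquad t_R\simeq(v\chi)^{1/\theta}.\tag{29}$$

The limit $n\to\infty$ at fixed $nu$ tests these conclusions without an expansion in $u$. The response is then Eq. (3) with $\tau$ replaced by $m^2$, where

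$$h=m^2M,\qquad m^2=\tau+\frac u6\left(M^2+n\int C\right).$$

Hence $z=2/\theta$ and $\beta=1/2$ whenever there is a transition. For $d>d_c$, the derivative $\partial_{m^2}\int C=-2L$ is finite at $m=0$, which gives Eq. (28). For $0<\epsilon<2$, $L\propto m^{-\epsilon}$ gives $1/\nu=2-\epsilon$, in agreement with Eq. (21). The dimensional argument for $\beta=d/8$ in Ref. [9] does not involve $n$, so it fails in this solvable case.

## V. A nonperturbative bound on the relaxation time

Since our dynamic exponent differs from that of Refs. [8,9], we also bound it for $n=1$ at arbitrary coupling. The argument is a dynamic analog of the fact that ferromagnetic correlations decay no faster than the interaction [15].

On a hypercubic lattice, consider

$$\lambda_1\partial_t\phi_x=\sum_{x'\sim x}(\phi_{x'}-\phi_x)-\tau\phi_x-\frac u6\phi_x^3+\int_0^\infty\! ds\,\mathcal K(s)\phi_x(t-s)+h_x+\zeta_x .\tag{30}$$

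Here $\lambda_1>0$ and $u\ge0$. The kernel $\mathcal K\ge0$ is integrable, with $\int_T^\infty\mathcal K\ge cT^{-\theta}$ for large $T$. We take any stationary, translation-invariant state with finite $\chi$.

Let $R(x,t;x',t')=\delta\phi_x(t)/\delta h_{x'}(t')$ be the response in one noise history. It solves the linearized equation. The local decay rate $2d+\tau+u\phi_x^2/2$ is bounded below, and the hopping and memory coefficients are nonnegative. Iterating the latter two writes $R$ as a convergent sum of nonnegative weights over paths. A path waits at a site, hops to a neighbor, or jumps forward in time by $s$ with weight $\mathcal K(s)ds$. Its weight factorizes at each jump.

Let $\mathcal R(t)=\sum_x\langle R(x,t;0,0)\rangle$, so that $\chi=\int_0^\infty\mathcal R$. Define $t_{1/2}$ by $\int_0^{t_{1/2}}\mathcal R=\chi/2$. The bounded variables

$$R_{\rm out}(t)=\sum_x\int_0^{t_{1/2}}\!dt'\,R(x,t+t';0,t),\qquad R_{\rm in}(t)=\sum_x\int_0^{t_{1/2}}\!dt'\,R(0,t;x,t-t')\tag{31}$$

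both have mean $\chi/2$.

We define the relaxation time $t_{\rm eq}$ as the infimum of those $T\ge t_{1/2}$ for which $\langle R_{\rm out}(s)R_{\rm in}(0)\rangle\ge\chi^2/8$ for all $s\ge T$. After this time, half of the response has accumulated, and the product of two responses has reached half of its uncorrelated value.

For any such $T$, keep only the paths made of three parts: a piece lasting less than $t_{1/2}$, a jump with $s>T$, and another piece lasting less than $t_{1/2}$. Each of these paths is counted once, because none of its other jumps can exceed $t_{1/2}$. Moving the origin to the start of the long jump by translation invariance, we obtain

$$\frac\chi2\ \ge\ \int_T^\infty\mathcal R\ \ge\ \int_T^\infty ds\,\mathcal K(s)\,\langle R_{\rm out}(s)R_{\rm in}(0)\rangle\ \ge\ \frac{\chi^2}8\int_T^\infty\mathcal K .\tag{32}$$

For large $\chi$ this proves

$$t_{\rm eq}\ge(c\chi/4)^{1/\theta}.\tag{33}$$

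If dynamic scaling holds with a single time scale, $t_{\rm eq}\sim\xi^z$, it follows that $z\ge\gamma/(\nu\theta)$. Equations (12) and (28) saturate this bound. With $\gamma/\nu=2$ and $\theta<1$, the bound excludes the values $1+1/\theta$, $4-d/2$ and $2$ proposed in Ref. [9] for $d=d_c$, $d_c<d<4$ and $d\ge4$, respectively.

Under the same scaling assumption, SR exponents cannot persist below $\theta_{\rm x}$ in any dimension. The known Ising values of $z_{\rm SR}$ [16] give $\theta_{\rm x}\simeq0.81$ in $d=2$ and $0.97$ in $d=3$.

## VI. Summary

We have obtained the exponents of the $O(n)$ model with power-law memory to $O(\epsilon^2)$, with their full dependence on $\theta$, in Eqs. (18) and (21). To all orders near four dimensions, the long-range and SR fixed points merge and exchange stability at the value of $\theta$ in Eq. (25). The crossover is therefore continuous. Above $d_c$ the static exponents are those of Landau theory and $z=2/\theta$. The exact bound (33) supports this dynamic exponent at any coupling.

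The series are asymptotic, and continuity in $d=2$ or $3$ is an extrapolation from $4-\epsilon_0$ dimensions. We have not reanalyzed the Ising simulations cited in Refs. [8,9] in support of the shifted exponents.

The rotor chain of Ref. [13] has $n=2$, $\theta=1/2$ and $\epsilon=1$. Its measured $z=3.9(3)$ agrees with Eq. (12) and not with the shifted value near $3$. Its $\nu\approx1.2$ and $2\beta/\nu\approx0.69$, however, differ from the first-order estimates $0.6$ and $1$. We cannot tell whether this reflects the large $\epsilon$ or finite-size effects. Simulations closer to $d_c$ would give a sharper test.

## Appendix A: Poles of the two-loop integrals

**Integrands.** After integration over momenta, the first two integrals in Eq. (15) have the integrands $F_B$ and $F_E$. Symmetry under $\omega\to-\omega$ gives

$$\begin{aligned}
W'&=\int{\rm Re}(G^2)[CC]+4\int C\,{\rm Re}\,G\;{\rm Re}[GC],\\
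W-W'&=\int({\rm Im}\,G)^2[CC]-2\int C\,{\rm Im}\,G\;{\rm Im}[GC].
\end{aligned}$$

We use the identities

$${\rm Im}\,G=\frac{\sigma C}2,\qquad C\,{\rm Re}\,G=\frac{{\rm Im}(G^2)}\sigma,\qquad ({\rm Im}\,G)^2=\frac C4-\frac{{\rm Re}(G^2)}2 .$$

Symmetrizing over the two lines of the convolution, whose frequencies are $-\omega_2$ and $-\omega_3$, then yields $F_U$ and $F_X$.

**Change of infrared regulator.** The integrals defining $B$, $E$ and $X$ have no subdivergence, so their residues do not depend on the infrared regulator. The only subdivergence of $W'$ is $[GC]=L+O(1)$, which multiplies the weight $4C\,{\rm Re}\,G$. Suppose a change of regulator alters $L$ by a finite $\Delta L$. It then alters both $W'$ and $2L^2$ by $4L\Delta L+O(1)$, so $U$ is also unchanged. We may therefore set $m=0$ and impose only $|\omega_1|>1$.

**One loop.** From the second identity above,

$$\int\frac{d^dk}{(2\pi)^d}\,C\,{\rm Re}\,G=f\,|\omega|^{-1-\theta\epsilon/2},\qquad f=\frac{\Gamma(2-d/2)\sin[(2-d/2)\pi\theta/2]}{(4\pi)^{d/2}\sin(\pi\theta/2)} .$$

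At $d=d_c$ this is the $f$ of Eq. (18). Integration over $|\omega|>1$ gives $A=2f/\pi\theta$.

**Two loops.** Each $F_Y$ is even, symmetric in $\omega_2$ and $\omega_3$, and homogeneous of degree $-2-\theta\epsilon$. Divide the frequency plane into six sectors, according to which frequency is largest in modulus and to its sign. In each sector the frequencies are a cyclic permutation of $\pm\Omega\,(a,1-a,-1)$, with measure $\Omega\,d\Omega\,da$. Integrating over $\Omega$ gives

$$\int_{|\omega_1|>1}\frac{d\omega_1d\omega_2}{(2\pi)^2}F_Y=\frac{A^2}\epsilon\,\frac\theta{8f^2}\int_0^1da\sum_{\rm cyc}|\omega_1|^{\theta\epsilon}F_Y .\tag{A1}$$

The radial integrals converge at large $r$ because ${\rm Re}\,\mu>0$. They converge at small $r$ because $\mathcal H$ and $\mathcal C$ are bounded for $d<4$ and $\mathcal G$ is integrable.

When one frequency $a$ tends to zero at $d=d_c$, the corresponding $\mathcal C$ and $\mathcal H$ grow as $a^{\theta-1}$, which is integrable. The only stronger singularity is ${\rm Im}\,\mathcal H_1/\sigma_1\simeq fa^{-1-\theta\epsilon/2}$. It gives $F_U\simeq4f^2a^{-1-\theta\epsilon/2}$, with corrections smaller by a positive power of $a$.

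The two endpoints thus contribute $16f^2/\theta\epsilon$ to the integral over $a$ in Eq. (A1). This contributes exactly $2L^2$ to $W'$. Subtracting it and letting $\epsilon\to0$ gives Eq. (18).

## Appendix B: Evaluation for $\theta=2/3$

In $d=3$ we have $\mathcal G=e^{-\mu r}/4\pi r$, $\mathcal H=e^{-\mu r}/8\pi\mu$ and $f^2=1/192\pi^2$, with $\mu=\omega^{1/3}e^{-i\pi/6}$ for $\omega>0$. Each radial integrand is a power of $r$ times an exponential and three sines or cosines. Converting the products into sums makes the integrals elementary.

Using the symmetry $a\leftrightarrow1-a$, put $a=s^3/\rho^3$ with $\rho=(1+s^3)^{1/3}$ and $0<s<1$. Define

$$(p_1,p_2,p_3)=\frac{(s,1,\rho)}{s+1+\rho},\qquad q_i=1-2p_i,\qquad \Pi=\sum_ip_i^2,$$

$$(c_1,c_2,c_3)=(p_1^2,p_2^2,-p_3^2),\qquad D_j=\frac{4(3-q_j^2)}{(3+q_j^2)^2},\qquad T_{ij}=\frac{3+(2\delta_{ij}-1)q_j}{3+q_j^2},$$

and $\Phi=\sum_i\arctan(q_i/\sqrt3)-\pi/6$. Equation (18) becomes

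$$\begin{aligned}
B&=\int_0^1ds\,\frac8{\rho^2}\sum_ip_i^2\Big(\sum_jD_j-2D_i-\frac12\Big),\qquad E=\int_0^1ds\,\frac{32\sqrt3\,\Phi}{\rho^2},\\
U&=\int_0^1ds\left\{\frac4{\rho^2}\sum_i\frac1{p_i}\Big[\sum_j(\Pi-2p_j^2)T_{ij}-\frac\Pi2\Big]-\frac2s\right\},\\
X&=\int_0^1ds\,\frac2{\rho^2}\sum_i\frac{c_1+c_2+c_3}{c_i}\Big[\frac{4\Phi}{\sqrt3}-p_i\Big(\sum_jT_{ij}-2T_{ii}-\frac12\Big)\Big].
\end{aligned}$$

The integrands are analytic on $[0,1]$, so the four-point Gauss–Legendre rule suffices and can be applied by hand. Their values at its nodes are:

| $s$ | weight | $B$ | $E$ | $U$ | $X$ |
|---|---|---|---|---|---|
| 0.06943 | 0.17393 | 0.2710 | 0.5094 | 0.2726 | 0.0110 |
| 0.33001 | 0.32607 | 1.0796 | 1.7224 | 1.1317 | 0.0400 |
| 0.66999 | 0.32607 | 1.3982 | 2.0246 | 1.5444 | 0.0465 |
| 0.93057 | 0.17393 | 1.2046 | 1.7095 | 1.3507 | 0.0387 |
| integral | | 1.065 | 1.608 | 1.155 | 0.037 |

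The five-point Newton–Cotes rule reproduces $B$, $E$ and $U$ to within $0.002$.
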